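\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KL}{\mathrm{KL}}
\renewcommand{\hat}{\widehat}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Adaptive Gaussian Measurements for\\ Optimal Private Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Many differentially private algorithms are built from two tools: adding noise to a statistic of low sensitivity, and choosing among candidates with the exponential mechanism. Steinke asked whether the first tool can do the work of the second. Can one choose among $n$ candidates with expected excess loss $O(\log n/\sqrt m)$, if the data are seen only through adaptively chosen sensitivity-one statistics in Gaussian noise of total precision $m$? The best earlier bound known to us, due to Leeman and Manurangsi, is larger by a factor $(\log\log n)^{O(1)}$.

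We show that the answer is yes, by turning a noiseless search into a sequence of tests whose costs form a convergent series. We also show that: (i) \emph{every} $\varepsilon$-differentially private mechanism with finitely many outputs can be simulated exactly by such measurements, with expected precision $O(\varepsilon^2)$; (ii) at confidence $1-\beta$ the optimal excess loss is of order $\log n\sqrt{\log(1/\beta)/m}$; and (iii) for Laplace noise with budget $\varepsilon$ the answer is no, the optimal expected excess loss being of order $\log n\log\log n/\varepsilon$.
\end{abstract}


\section{Introduction}\label{sec:intro}

Suppose we must pick one of $n$ candidates, each of which has a loss that depends on a confidential data set. This task arises when choosing a model, tuning a parameter, or finding the query on which a synthetic data set is least accurate. The standard solution is the exponential mechanism \cite{MT07}, whose expected loss exceeds the minimum by $O(\log n/\varepsilon)$ at privacy level $\varepsilon$. This order is optimal \cite{SU17}. The other basic tool of differential privacy is to release a real-valued statistic with added noise \cite{DMNS06}. Are two tools really needed? If an analyst may only request noisy values of low-sensitivity statistics, one after another, can she select as well as the exponential mechanism does? And which other private algorithms can she imitate?

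The question about selection was posed as an open problem by Steinke \cite{St25}, for Gaussian noise. His model is an adaptive sensing model: the analyst chooses what to measure next, and the total precision is limited. We therefore approach it with the method of T\'anczos and Castro \cite{TC13} for support recovery under a precision budget. One designs a search for exact observations, replaces each query by a hypothesis test, and sets the error probability of each test according to its place in the search. The obstacle in selection is that near ties make the tests arbitrarily expensive. We remove it by perturbing the losses and halving the candidates at random. The $j$th comparison then has a margin of order $j$, so a test with error probability about $j^{-2}$ needs precision of order $(\log j)/j^2$. The series converges, and the whole search costs a constant multiple of its first comparison.

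Steinke \cite{St25} observed that descending a binary tree gives excess loss of order $\log^{3/2}n$. The closest work is that of Leeman and Manurangsi \cite{LM25}, who reduced this to $\log n\,(\log\log n)^{O(1)}$ with a recursive procedure. The idea that random subsampling opens a gap which a binary search can exploit is theirs. Several of our other ingredients are also known. The perturbation is the Gumbel-max form of the exponential mechanism (see \cite{DR19}), and Lemma~\ref{lem:race} is an elementary relative of the Poisson matching lemma \cite{LA21}. Searching with unreliable answers is a classical subject \cite{FRPU94}. In adaptive sparse recovery, shrinking the candidate set to raise the signal-to-noise ratio appears in \cite{IPW11}, and filtering candidates by random codewords appears in \cite{LNW18,KW24}. Our Laplace lower bound follows the information-growth strategy of Price and Woodruff \cite{PW13}, with a different prior. To our knowledge, the optimal selection bound, the simulation result and the lower bounds specific to this model are new.

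Section~\ref{sec:setting} defines the model and summarizes the results. The search procedure is given in Section~\ref{sec:procedure}, and its consequences are derived in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:final} lists some remaining questions. Three lemmas are proved in the Appendix.


\section{Problem Setting}\label{sec:setting}

Let $\X$ be a set of data sets with a symmetric neighbor relation $\sim$. We assume that the resulting graph is connected, and write $d$ for its distance. A function $q:\X\to\R$ has \emph{sensitivity} $s$ if $|q(x)-q(x')|\le s$ whenever $x\sim x'$. The unknown data set $x$ is accessible only through measurements
\[
Y_t=q_t(x)+\Gamma_t^{-1/2}W_t\ ,\qquad t=1,2,\ldots\ ,
\]
where $q_t$ has sensitivity one and the $W_t$ are independent standard normal variables. The query $q_t$ and the precision $\Gamma_t$ may depend on earlier answers and on internal randomness. A procedure must stop almost surely. It has \emph{budget} $m$ if, along every sequence of answers,
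\begin{equation}\label{eqn:budget}
\sum_t\Gamma_t\le m\ .
\end{equation}
By rescaling, observing a function of sensitivity $s$ with noise $\sigma W$ costs $s^2/\sigma^2$. If the precisions are fixed in advance, \eqref{eqn:budget} implies $(m/2)$-zero-concentrated differential privacy \cite{BS16}. Thus $\sqrt m$ plays the role of $\varepsilon$.

We also consider \emph{Laplace measurements} $Y_t=q_t(x)+\varepsilon_t^{-1}W_t$, where $W_t$ has density $e^{-|w|}/2$ and the budget is $\sum_t\varepsilon_t\le\varepsilon$. Here observing a function of sensitivity $s$ with noise $\sigma W$ costs $s/\sigma$.

Logarithms are natural unless a base is shown, $\Phi$ is the standard normal distribution function, and $C,c$ denote positive absolute constants. All maps are assumed measurable.

\subsection{Inference Goals}

In the \emph{selection} problem we are given losses $\ell_1,\ldots,\ell_n:\X\to\R$ of sensitivity one, with $n\ge2$. We want a candidate $\hat y$ with small \emph{excess loss}
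\[
\Delta_{\hat y}=\ell_{\hat y}(x)-\min_y\ell_y(x)\ .
\]
Note that each $\Delta_y$ has sensitivity two. The problem of \cite{St25} is to achieve $\E\Delta_{\hat y}\le C\log n/\sqrt m$ for all $x$.

In the \emph{simulation} problem we are given an $\varepsilon$-differentially private mechanism with finitely many outputs. This is a family of laws $(P_x)_{x\in\X}$ on a finite set, with $P_x(y)\le e^\varepsilon P_{x'}(y)$ for all $y$ and all $x\sim x'$. We want to draw a sample from $P_x$.

\begin{table}[h]
\small
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
Quantity & Order & Sufficient & Necessary\\ \hline
Mean excess loss, Gaussian & $\log n/\sqrt m$ & Prop.~\ref{prop:mean} & Cor.~\ref{cor:lower}\\
Excess loss at confidence $1-\beta$, Gaussian & $\log n\sqrt{\log(1/\beta)/m}$ & Prop.~\ref{prop:tail} & Cor.~\ref{cor:lower}\\
Mean excess loss, Laplace & $\log n\log\log n/\varepsilon$ & Prop.~\ref{prop:laplace} & Prop.~\ref{prop:laplace_lower}\\
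Budget $m$ to simulate within distance $\delta$ & $\varepsilon^2\log(1/\delta)$ & Cor.~\ref{cor:sim} & Cor.~\ref{cor:lower}
\end{tabular}
\end{center}
\caption{Optimal worst-case orders for adaptive procedures. The lower bounds hold in the parameter ranges given in Section~\ref{sec:lower}. Distance means total variation.}
\label{table}
\end{table}

Table~\ref{table} collects the results. Its first row answers Steinke's question. The second shows what is still lost: the exponential mechanism has excess loss $O((\log n+\log(1/\beta))/\varepsilon)$ at confidence $1-\beta$, whereas here the two logarithms enter as a product. The third row shows that the choice of noise matters. The last row does not depend on the number of outputs or the size of the data set. If the budget need only hold on average, the simulation can be made exact (Proposition~\ref{prop:sim}). Adaptivity is essential, since non-adaptive Gaussian measurements incur excess loss of order at least $\log^{3/2}n/\sqrt m$ (Proposition~\ref{prop:nonadaptive}).

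\begin{remark}\label{rem:equal}
The problem can also be stated with $k$ measurements of equal precision $m/k$. Our selection procedures fix the number $T$ and the precisions of their measurements in advance, so they fit this form too. Run the procedure with budget $m/2$ and take $k=2T$. A measurement of precision $\Gamma_t$ is obtained by averaging $\lceil k\Gamma_t/m\rceil$ answers and adding further noise. At most $k/2+T=k$ answers are used.
\end{remark}


\section{A General Adaptive Selection Procedure}\label{sec:procedure}

We first describe a search that uses exact comparisons, and then replace the comparisons by tests.

\subsection{The noiseless search}

Fix a scale $g>0$. Draw independent standard exponential variables $\xi_1,\ldots,\xi_n$ and define the \emph{scores}
\[
v_y=\ell_y(x)/g+\log\xi_y\ .
\]
Let $y^*$ be the almost surely unique candidate with the smallest score. The perturbation costs little in loss, and it leaves few candidates close to the winner.

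\begin{lemma}\label{lem:race}
Let $P$ be the law with $P(y)\propto\exp(-\ell_y(x)/g)$. For every $y$ and $\theta\ge0$:
\begin{enumerate}
\item[(i)] $\P(y^*=y)=P(y)$, and $\P\big(\Delta_{y^*}>g(\log n+\theta)\big)\le e^{-\theta}$.
\item[(ii)] Given $y^*=y$, the variable $\xi_y/P(y)$ is standard exponential.
\item[(iii)] Given $y^*=y$, the expected number of $z\ne y$ with $v_z-v_y<\theta$ is at most $e^\theta-1$.
\end{enumerate}
\end{lemma}

For disjoint nonempty sets of candidates $S^0,S^1$ consider the comparison
\[
D(S^0,S^1)=\min_{y\in S^0}v_y-\min_{y\in S^1}v_y\ .
\]
For fixed $\xi$ this is a function of $x$ with sensitivity $2/g$.

Let $J=\lceil\log_2(100n)\rceil$, and give each candidate independent fair bits $b_1(y),\ldots,b_J(y)$. At step $j$ the noiseless search splits the current set according to the $j$th bit. It uses the sign of $D$ to keep the part that contains $y^*$. Before step $j$ its current set is therefore
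\[
S_j^*=\{z:\ b_i(z)=b_i(y^*)\text{ for all }i<j\}\ .
\]
A given rival of $y^*$ lies in this set with probability $2^{1-j}$. By Lemma~\ref{lem:race}(iii), the nearest surviving rival should trail $y^*$ by an amount proportional to $j$.

\subsection{Replacing comparisons by tests}

At step $j$ we test $D\le-\theta_j$ against $D\ge\theta_j$ with error probability at most $\alpha_j$, where
\[
\theta_j=\frac j{100}\ ,\qquad\alpha_j=\frac1{100j^2}\ .
\]
The tests in \cite{TC13} are sequential, because there the budget is required only in expectation. Our budget must hold on every run, so we fix the precision of each test beforehand. We take the sign of $D+\sigma_jW$, with $\sigma_j=\theta_j/\sqrt{2\log(1/\alpha_j)}$. Under either hypothesis the error probability is at most $\Phi(-\theta_j/\sigma_j)\le\alpha_j$. The result is Algorithm~\ref{algo}.

\begin{algorithm}[h]
\caption{Search at scale $g$}\label{algo}
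Draw the variables $\xi_y$ and the bits $b_j(y)$, and set $S=\{1,\ldots,n\}$\;
\For{$j=1,\ldots,J$}{
Let $S^a=\{y\in S:b_j(y)=a\}$ for $a=0,1$\;
\If{both parts are nonempty}{
Measure $D(S^0,S^1)+\sigma_jW$\;
Set $S=S^0$ if the answer is negative, and $S=S^1$ otherwise\;
}
}
Return the smallest index $\hat y$ in $S$\;
\end{algorithm}

A skipped measurement is treated as a measurement of the zero function, so the sequence of precisions is fixed.


\section{Performance Upper Bounds}\label{sec:upper}

\subsection{Analysis of Algorithm~\ref{algo}}

Step $j$ uses precision $\Gamma_j=4/(g\sigma_j)^2$. Hence
\begin{equation}\label{eqn:cost}
\sum_{j=1}^J\Gamma_j\le\frac{8\cdot10^4}{g^2}\sum_{j=1}^\infty\frac{\log(100j^2)}{j^2}\le\frac{C_0}{g^2}\ ,\qquad C_0=10^6\ ,
\end{equation}
whatever the value of $n$. The error probability is controlled along the noiseless path, as in \cite{TC13}.

\begin{proposition}\label{prop:search}
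For every $x$ and $y$, Algorithm~\ref{algo} satisfies $\P(\hat y=y\mid y^*=y)\ge0.9$.
\end{proposition}
\begin{proof}
Condition on $y^*=y$. The bits are independent of the scores. By Lemma~\ref{lem:race}(iii), the probability that for some $j$ the set $S_j^*$ contains a rival $z\neq y$ with $v_z-v_y<\theta_j$ is at most
\[
\sum_{j\ge1}2^{1-j}\big(e^{j/100}-1\big)<0.05\ .
\]
The probability that $S^*_{J+1}\ne\{y\}$ is at most $n2^{-J}\le0.01$.

Fix scores and bits for which neither event occurs. If the first $j-1$ steps follow the noiseless search, the current set is $S_j^*$. Any comparison made at step $j$ then has $|D|\ge\theta_j$, so this step errs with probability at most $\alpha_j$. A first error thus occurs with probability at most $\sum_j\alpha_j<0.02$. If there is none, the output is $y$.
\end{proof}

\subsection{Selection with Gaussian measurements}\label{sec:select}

A failed search may return a very poor candidate, so we check its output. A \emph{trial at scale $g$} runs Algorithm~\ref{algo} and then measures $\Delta_{\hat y}+gW$. The trial \emph{passes} if this answer is at most $g(\log n+7)$. It costs at most $(C_0+4)/g^2$. Proposition~\ref{prop:search} and Lemma~\ref{lem:race}(i) give
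\begin{equation}\label{eqn:trial}
\P(\text{pass})\ge1-0.1-e^{-3}-\P(W>4)\ge\tfrac45\ ,
\end{equation}
and when the trial passes,
\begin{equation}\label{eqn:pass}
\Delta_{\hat y}\le g(\log n+7+|W|)\ .
\end{equation}

We also use the \emph{tree search} of \cite{St25}. Let $h=\lceil\log_2n\rceil$. Halve the current set $h$ times, each time measuring the difference between the smallest losses in the two halves with noise $\sigma W_j$, and keeping the half that appears better. Step $j$ raises the smallest remaining loss by at most $\sigma|W_j|$. So the tree search costs $4h/\sigma^2$ and satisfies
\begin{equation}\label{eqn:tree}
\Delta_{\hat y}\le\sigma\sum_{j=1}^h|W_j|\ .
\end{equation}

Now run $R=\lceil\log h\rceil$ independent trials at the scales $2g,4g,\ldots,2^Rg$, and a tree search with $\sigma=gh$. Return the output of the first trial that passes, or that of the tree search if none does. The total precision is at most
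\[
\frac{C_0+4}{3g^2}+\frac4{g^2h}\le\frac{C_0}{g^2}\ .
\]
The first $r-1$ trials all fail with probability at most $5^{1-r}$, independently of trial $r$. Since $\E|W|\le1$ and $5^{-R}\le1/h$, the bounds \eqref{eqn:pass} and \eqref{eqn:tree} give
\begin{equation}\label{eqn:mean}
\E\Delta_{\hat y}\le\sum_{r=1}^R5^{1-r}2^rg(\log n+8)+5^{-R}gh^2\le\tfrac{10}3g(\log n+8)+gh\ .
\end{equation}
Choosing $g=\sqrt{C_0/m}$ proves the following.

\begin{proposition}[Optimal selection]\label{prop:mean}
For every selection problem and every $m>0$, the procedure above has budget $m$ and satisfies, for all $x$,
\[
\E\Delta_{\hat y}\le C\,\frac{\log n}{\sqrt m}\ .
\]
\end{proposition}

The procedure makes $R(J+1)+h=O(\log n\log\log n)$ measurements. Each query can be evaluated from the losses in time $O(n)$. For a prescribed confidence level we spread the budget differently.

\begin{proposition}\label{prop:tail}
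For every selection problem, $m>0$ and $\beta\in(0,1/2]$, there is a procedure with budget $m$ such that, for all $x$,
\[
\P\left(\Delta_{\hat y}>C\log n\sqrt{\frac{\log(1/\beta)}m}\right)\le\beta\ .
\]
\end{proposition}
\begin{proof}
Write $\lambda=\log(1/\beta)$. If $\lambda\ge h$, use the tree search with $\sigma=2\sqrt{h/m}$. The sum in \eqref{eqn:tree} is a $\sqrt h$-Lipschitz function of a standard normal vector, with mean at most $h$. With probability at least $1-\beta$ it is at most $h+\sqrt{2h\lambda}$, and then $\Delta_{\hat y}\le5h\sqrt{\lambda/m}$.

If $\lambda<h$, run $R=\lceil\log(2/\beta)\rceil\le C\lambda$ trials at the common scale $g=\sqrt{(C_0+4)R/m}$, and return the output of the first that passes. All of them fail with probability at most $5^{-R}\le\beta/2$. With probability at least $1-\beta/2$, all $R$ checks have $|W|\le\sqrt{2\log(4R/\beta)}\le C\sqrt h$. Now apply \eqref{eqn:pass}.
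\end{proof}

\subsection{Simulation of pure differential privacy}

Every $\varepsilon$-differentially private mechanism can be written as an exponential mechanism \cite{MT07}. Algorithm~\ref{algo} therefore already reproduces its output with probability $0.9$. We remove the remaining bias by rejection sampling. The point to be proved is that the acceptance probability has low sensitivity, so that it can be realized by a measurement.

\begin{proposition}[Exact simulation]\label{prop:sim}
Let $\varepsilon>0$ and let $(P_x)$ be an $\varepsilon$-differentially private mechanism with finitely many outputs. There is a procedure with Gaussian measurements and budget $C\varepsilon^2$ which, for all $x$ and $y$, returns $y$ with probability exactly $P_x(y)/4$, and otherwise reports failure. Repeating it until it succeeds yields an exact sample from $P_x$ with $\E\sum_t\Gamma_t\le4C\varepsilon^2$.
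\end{proposition}
\begin{proof}
As $\X$ is connected, each output has positive probability for all $x$ or for none. Discard the outputs of the second kind. Set
\[
\ell_y(x)=-\varepsilon^{-1}\log P_x(y)\ ,\qquad g=1/\varepsilon\ .
\]
These losses have sensitivity one, the law in Lemma~\ref{lem:race} is $P_x$, and $v_y=\log(\xi_y/P_x(y))$.

Run Algorithm~\ref{algo}, measure $v_{\hat y}+W$ at cost $\varepsilon^2$, and report failure if this answer exceeds $3$. Let $Q_x(y)$ be the probability that $\hat y=y$ and no failure is reported. Put $r_y(x)=Q_x(y)/P_x(y)$.

\emph{Range of $r_y$.} Given $y^*=y$, the search misses $y$ with probability at most $0.1$. By Lemma~\ref{lem:race}(ii), $v_y>1$ with conditional probability $e^{-e}<0.07$. Also $\P(W>2)<0.03$. Hence $r_y(x)\ge0.8$.

For an upper bound, note that the law of the output of the search depends on $(x,\xi)$ only through the score vector. Let $\kappa(u,x)$ be the probability that the search returns $y$ given $v_y=u$. The score $v_y$ is independent of the other scores and has density $P_x(y)e^u\exp(-P_x(y)e^u)$. Therefore
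\begin{equation}\label{eqn:ratio}
r_y(x)=\int_\R e^u\,\Phi(3-u)\,\exp\big(-P_x(y)e^u\big)\,\kappa(u,x)\,du\ .
\end{equation}
The last two factors lie in $[0,1]$, and $\int e^u\Phi(3-u)\,du=\E e^{3+W}=e^{7/2}<34$. Thus $0.8\le r_y(x)\le34$.

\emph{Sensitivity of $r_y$.} Let $x\sim x'$. The map $a\mapsto\exp(-e^a)$ is $1$-Lipschitz, so the third factor in \eqref{eqn:ratio} changes by at most $\varepsilon$ when $x$ is replaced by $x'$.

To compare $\kappa(u,x)$ with $\kappa(u,x')$, use the same bits and the same $(\xi_z)_{z\ne y}$ in both searches, and set the score of $y$ to $u$ in both. The two score vectors differ by at most $\varepsilon$ in each coordinate. After any common history, the means of the $j$th measurement differ by at most $2\varepsilon$. That measurement contributes at most $2\varepsilon^2/\sigma_j^2=\Gamma_j/2$ to the Kullback--Leibler divergence between the transcripts. By the chain rule, \eqref{eqn:cost} and Pinsker's inequality,
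\[
|\kappa(u,x)-\kappa(u,x')|\le\sqrt{C_0\varepsilon^2/4}=500\,\varepsilon\ .
\]
It follows from \eqref{eqn:ratio} that $|r_y(x)-r_y(x')|\le34\cdot501\,\varepsilon$.

\emph{Correction.} The map $r\mapsto\Phi^{-1}(1/(4r))$ is Lipschitz on $[0.8,34]$. So the function
\[
w_y(x)=\Phi^{-1}\left(\frac1{4r_y(x)}\right)
\]
has sensitivity $C_1\varepsilon$ for an absolute constant $C_1$. If no failure has been reported, measure $w_{\hat y}(x)+W'$ with fresh standard normal noise, at cost $C_1^2\varepsilon^2$. Return $\hat y$ if the answer is positive, and report failure otherwise. The probability of returning $y$ is
\[
Q_x(y)\,\Phi(w_y(x))=\frac{Q_x(y)}{4r_y(x)}=\frac{P_x(y)}4\ .
\]
The total precision is at most $(C_0+1+C_1^2)\varepsilon^2$. Under repetition, the number of attempts is geometric with mean four.
\end{proof}

Stopping after $\lceil4\log(1/\delta)\rceil$ attempts leaves a failure probability of at most $\delta$, which gives a version with a fixed budget.

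\begin{corollary}\label{cor:sim}
For $\delta\in(0,1/2]$, every $\varepsilon$-differentially private mechanism with finitely many outputs can be simulated within total variation distance $\delta$, for all $x$, with budget $C\varepsilon^2\log(1/\delta)$.
\end{corollary}

\subsection{Selection with Laplace measurements}

With Laplace noise, step $j$ of Algorithm~\ref{algo} would cost about $(\log j)/(gj)$, for a total of order $(\log\log n)^2/g$. We save one of the two factors by letting each comparison err with constant probability and correcting the errors in blocks.

Let $M\ge0$ be the smallest integer with $2^{M+7}\ge\log(100n)$. For $s=0,\ldots,M$ put $N_s=2^{s+10}$ and $\tau_s=2^s/20$. Start with all the candidates and the same scores as before. In stage $s$, give each candidate a fresh uniform word $c_s(y)\in\{0,1\}^{N_s}$.

For each position, split the current set according to that bit, measure $D+(\tau_s/3)W$, and record the label of the part that appears better. If one part is empty, record the label of the other. Then keep the candidates whose word is within Hamming distance $N_s/8$ of the recorded word. After stage $M$ return a remaining candidate, or an arbitrary one if the set has become empty.

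Each stage costs $6N_s/(g\tau_s)=120\cdot2^{10}/g$. For $n\ge16$ the total cost is thus at most $C\log\log n/g$.

\begin{proposition}\label{prop:laplace}
For every selection problem with $n\ge16$ and every $\varepsilon>0$, there is a procedure with Laplace measurements and budget $\varepsilon$ such that, for all $x$,
\[
\E\Delta_{\hat y}\le C\,\frac{\log n\,\log\log n}{\varepsilon}\ .
\]
\end{proposition}
\begin{proof}
We first show that the search above returns $y^*$ with probability at least $0.9$. Let $U_0$ be the set of all candidates. Let $U_{s+1}$ be the set of $z$ for which $c_s(z)$ is within distance $N_s/4$ of $c_s(y^*)$. Given the scores, each $z\ne y^*$ lies in $U_{s+1}$ with probability at most $e^{-N_s/8}$, by Hoeffding's inequality.

By Lemma~\ref{lem:race}(iii), the probability that for some $s\le M$ the set $U_s$ contains a rival $z$ with $v_z-v_{y^*}<\tau_s$ is at most
\[
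e^{1/20}-1+\sum_{s\ge1}\exp\big(2^s/20-2^{s+6}\big)<0.06\ .
\]
Moreover, $\P(U_{M+1}\ne\{y^*\})\le ne^{-N_M/8}\le0.01$.

Fix scores and words for which neither event occurs. Suppose that at the start of stage $s$ the current set contains $y^*$ and is contained in $U_s$. Then the recorded bits differ from those of $c_s(y^*)$ independently, each with probability at most $e^{-3}/2<1/16$. More than $N_s/8$ of them differ with probability at most $e^{-N_s/128}$. If this does not happen, the next set contains $y^*$, and by the triangle inequality it is contained in $U_{s+1}$. Since $\sum_se^{-N_s/128}<0.01$, the claim follows.

Now repeat the construction of Proposition~\ref{prop:mean}, with this search and with Laplace noise in the checks and in the tree search. Laplace noise also satisfies $\P(W>4)<0.01$ and $\E|W|\le1$, so \eqref{eqn:trial}--\eqref{eqn:mean} remain valid. Trial $r$ costs at most $C\log\log n/(2^rg)$, and the tree search costs $2/g$. It remains to take $g$ equal to a large enough multiple of $\log\log n/\varepsilon$.
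\end{proof}


\section{Lower Bounds}\label{sec:lower}

All our lower bounds use one prior. Under it, every query of sensitivity one is concentrated at scale $g$, while the best candidate leads a typical one by about $g\log n$. The prior can be placed in any problem with the following property.

\begin{definition}
A selection problem is \emph{$A$-rich} if there is a map $\varphi:\R^n\to\X$ such that, for all $z,z'\in\R^n$ and all $y$,
\[
d(\varphi(z),\varphi(z'))\le\|z-z'\|_2+A\ ,\qquad|\ell_y(\varphi(z))+z_y|\le A\ .
\]
\end{definition}

\begin{lemma}\label{lem:rich}
\begin{enumerate}
\item[(i)] Let $\X=\R^n$, let $x\sim x'$ when $\|x-x'\|_\infty\le1$, and let $\ell_y(x)=x_y$. This problem is $1$-rich.
\item[(ii)] Let $\X$ consist of the finite multisets of records from $\{-1,1\}^n$, with neighbors obtained by adding or removing one record. Let $-\ell_y(x)$ be the sum of the $y$th entries of the records. This problem is $4n$-rich.
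\end{enumerate}
\end{lemma}

Example (i) covers every general-purpose procedure whose queries are $1$-Lipschitz functions of the loss vector in the supremum norm, including our selection procedures. Example (ii) is the usual problem of finding the largest column sum. There the queries may depend on the records in any way, but the larger value of $A$ confines the bounds below to smaller budgets.

For the rest of this section the problem is $A$-rich and $g\ge16A$. The prior takes $z_1,\ldots,z_n$ to be independent exponential variables with mean $g$, and sets $x=\varphi(z)$. By the definition of $\varphi$,
\begin{equation}\label{eqn:excess}
\Delta_{\hat y}\ge\max_yz_y-z_{\hat y}-g/8\ .
\end{equation}

\begin{lemma}\label{lem:conc}
For every $q$ of sensitivity one there is a number $\mu(q)$ such that, under the prior,
\[
\E\big(q(x)-\mu(q)\big)^2\le4.4\,g^2\qquad\text{and}\qquad\E\exp\left(\frac{|q(x)-\mu(q)|}{2g}\right)\le e^2\ .
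\]
\end{lemma}

We will use the Donsker--Varadhan inequality $\E_\nu f\le\KL(\nu\|\pi)+\log\E_\pi e^f$. Let $K$ be the divergence from the prior of the posterior law of $z$, given the internal randomness and all the answers. Apply the inequality to $f=z_{\hat y}/(2g)$, for which the prior mean of $e^f$ is $2$. This gives $\E z_{\hat y}\le2g(\E K+\log2)$. Since $\E\max_yz_y\ge g\log n$, we obtain from \eqref{eqn:excess} that
\begin{equation}\label{eqn:info}
\max_x\E_x\Delta_{\hat y}\ge g\big(\log n-2\,\E K-1.52\big)\ ,
\end{equation}
where the maximum is understood as a supremum.

\subsection{Non-Adaptive Gaussian Measurements}

Suppose that the queries and precisions are chosen before any answer is seen. The mutual information $\E K$ is at most the mean divergence of the law of the answers given $z$ from any law that does not depend on $z$. Take the law of independent normal variables with means $\mu(q_t)$ and variances $1/\Gamma_t$. Lemma~\ref{lem:conc} gives $\E K\le2.2\,mg^2$. Substituting $g^2=\log n/(20m)$ in \eqref{eqn:info} gives the following.

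\begin{proposition}\label{prop:nonadaptive}
Let $n\ge256$ and $m\le\log n/(5120A^2)$. Every non-adaptive procedure with budget $m$ satisfies
\[
\sup_x\E_x\Delta_{\hat y}\ge\frac{\log^{3/2}n}{9\sqrt m}\ .
\]
\end{proposition}

\subsection{Adaptive Gaussian Measurements}

For adaptive procedures we bound the divergence in the opposite direction, from a null model in which the answers carry no information. This is the direction used for the adaptive lower bounds of \cite{TC13}.

\begin{proposition}\label{prop:gauss_lower}
For every procedure with budget $m$ and every $g\ge16A$,
\[
\sup_x\P_x\big(\Delta_{\hat y}\ge\tfrac14g\log n\big)\ge2^{-7}e^{-16mg^2}\ .
\]
\end{proposition}
\begin{proof}
Let $\P$ be the joint law of $z$, the internal randomness and the answers. Let $\P_0$ be the corresponding law when the answers are $\mu(q_t)+\Gamma_t^{-1/2}W_t$. Under $\P_0$ the pair $(q_t,\Gamma_t)$ is independent of $z$. By the chain rule and Lemma~\ref{lem:conc},
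\[
\KL(\P_0\|\P)=\tfrac12\,\E_0\sum_t\Gamma_t\big(q_t(x)-\mu(q_t)\big)^2\le2.2\,mg^2\ .
\]
In particular $\P_0\ll\P$, so the procedure also stops almost surely under $\P_0$.

Let $B$ be the event that $z_{\hat y}\le\frac12g\log n$ and $\max_{y\ne\hat y}z_y\ge g\log n$. Under $\P_0$ the output is independent of $z$, so for $n\ge2$
\[
\P_0(B)=\big(1-n^{-1/2}\big)\big(1-(1-1/n)^{n-1}\big)\ge\tfrac17\ .
\]
By data processing, $\KL(\P_0\|\P)\ge\P_0(B)\log(1/\P(B))-\log2$. Hence $\P(B)\ge2^{-7}e^{-16mg^2}$. On $B$, inequality \eqref{eqn:excess} gives $\Delta_{\hat y}\ge\frac12g\log n-g/8\ge\frac14g\log n$.
\end{proof}

\begin{corollary}\label{cor:lower}
Consider any procedure with Gaussian measurements and budget $m$.
\begin{enumerate}
\item[(i)] If $m\le(16A)^{-2}$, then $\sup_x\E_x\Delta_{\hat y}\ge c\log n/\sqrt m$.
\item[(ii)] If $m\le(16A)^{-2}$ and $\beta\le e^{-32}$, then for some $x$ the excess loss is at least $\frac1{23}\log n\sqrt{\log(1/\beta)/m}$ with probability greater than $\beta$.
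\item[(iii)] Let $\varepsilon\le1/A$ and $\delta\ge1/n$. Suppose that for all $x$ the output is within total variation distance $\delta$ of the $\varepsilon$-differentially private law $P_x(y)\propto e^{-\varepsilon\ell_y(x)/2}$. Then $m\ge2^{-12}\varepsilon^2\log(1/(256\delta))$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $g^2=1/m$ for (i), and $g^2=\log(1/\beta)/(32m)$ for (ii). For (iii) take $g=16/\varepsilon$. Under $P_x$ the excess loss is at least $\frac14g\log n$ with probability at most $ne^{-2\log n}\le\delta$. Therefore $2\delta\ge2^{-7}\exp(-2^{12}m/\varepsilon^2)$.
\end{proof}

By (iii), no fixed budget $C\varepsilon^2$ permits exact simulation for all $n$. The random number of attempts in Proposition~\ref{prop:sim} is thus unavoidable.

\subsection{Adaptive Laplace Measurements}

With Laplace noise, the information about $z$ can grow at most exponentially in the budget spent. Raising it to order $\log n$ therefore takes a budget of order $\log\log n/g$.

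\begin{proposition}\label{prop:laplace_lower}
Let $\log n\ge64$ and $\varepsilon\le\log\log n/(64A)$. Every procedure with Laplace measurements and budget $\varepsilon$ satisfies
\[
\sup_x\E_x\Delta_{\hat y}\ge\frac{\log n\,\log\log n}{8\varepsilon}\ .
\]
\end{proposition}
\begin{proof}
Take $g=\log\log n/(4\varepsilon)\ge16A$. Let $\F_t$ be generated by the internal randomness and the first $t$ answers. Let $K_t$ be the divergence from the prior of the law of $z$ given $\F_t$, so that $K_0=0$. After the procedure stops, put $\varepsilon_t=0$ and keep $K_t$ constant.

The expected increment $\E(K_t\mid\F_{t-1})-K_{t-1}$ is the mutual information between $z$ and $Y_t$ under the current posterior. Two Laplace densities with scale $1/\varepsilon_t$ and centers $a,b$ have log-ratio at most $\varepsilon_t|a-b|$. Comparing with the density centered at $\mu(q_t)$, we get
\[
\E(K_t\mid\F_{t-1})-K_{t-1}\le\varepsilon_t\,\E\big(|q_t(x)-\mu(q_t)|\ \big|\ \F_{t-1}\big)\le2g\varepsilon_t(K_{t-1}+2)\ .
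\]
The second step uses the Donsker--Varadhan inequality and Lemma~\ref{lem:conc}.

Since $\varepsilon_t$ is $\F_{t-1}$-measurable, the process
\[
(K_t+2)\exp\Big(-2g\sum_{s\le t}\varepsilon_s\Big)
\]
is a nonnegative supermartingale. By Fatou's lemma and the budget constraint,
\[
\E K+2\le2e^{2g\varepsilon}=2\sqrt{\log n}\ .
\]
The right side of \eqref{eqn:info} is then at least $g(\log n-4\sqrt{\log n})\ge\frac12g\log n$.
\end{proof}


\section{Final Remarks}\label{sec:final}

Adaptive scalar Gaussian measurements select as accurately as the exponential mechanism in expectation, and they reproduce any finite-output mechanism with pure differential privacy at a constant-factor cost in expected precision. Under a fixed budget the dependence on the confidence level is worse than for the exponential mechanism, and Laplace measurements lose exactly a factor of order $\log\log n$.

We have not tried to optimize the constants, which are too large for practical use. The selection procedures are efficient, but we do not claim that the correction query $w_y$ in Proposition~\ref{prop:sim} can be evaluated efficiently. For column sums with unrestricted queries, our lower bounds cover only budgets $\varepsilon$ or $\sqrt m$ of order about $1/n$ or less. Finally, we do not know whether vector-valued Gaussian measurements can simulate every mechanism with concentrated differential privacy.


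\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:race}]
The variables $T_z=\xi_z/P(z)$ are independent exponentials with rates $P(z)$, and these rates sum to one. The difference $v_z-\log T_z$ does not depend on $z$, so $y^*$ minimizes $T_z$. Hence $y^*$ has law $P$, and the minimum is standard exponential and independent of $y^*$. This proves (ii) and the first part of (i). The second part of (i) follows from $P(z)\le\exp(-\Delta_z/g)$ and a union bound.

Given $y^*=y$ and $T_y$, each difference $T_z-T_y$ with $z\neq y$ is exponential with rate $P(z)$. The event $v_z-v_y<\theta$ means that $T_z-T_y<(e^\theta-1)T_y$. Its conditional probability is therefore at most $P(z)(e^\theta-1)T_y$. Summing over $z$ and using (ii) proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
For (i) take $\varphi(z)=-z$ and note that $d(x,x')\le\|x-x'\|_\infty+1$.

For (ii), let $H$ be the power of two with $n\le H<2n$. Let $s_1,\ldots,s_H\in\{-1,1\}^n$ be the rows of a Hadamard matrix of order $H$, restricted to the first $n$ columns. Then $\sum_is_is_i^\top=HI$. Put $a_i(z)=\langle s_i,z\rangle/H$, and let $k_i(z)$ be $a_i(z)$ rounded toward zero. The data set $\varphi(z)$ contains $|k_i(z)|$ copies of the record $\mathrm{sign}(k_i(z))\,s_i$ for each $i$.

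Its vector of column sums is $\sum_ik_i(z)s_i$. This differs from $\sum_ia_i(z)s_i=z$ by at most $H$ in each coordinate. By the Cauchy--Schwarz inequality,
\[
d(\varphi(z),\varphi(z'))\le\sum_i|k_i(z)-k_i(z')|\le\frac1H\sum_i|\langle s_i,z-z'\rangle|+2H\le\|z-z'\|_2+4n\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
The function $f=q\circ\varphi$ satisfies $|f(z)-f(z')|\le\|z-z'\|_2+A$. Hence
\[
\tilde f(z)=\inf_{z'}\big\{f(z')+\|z-z'\|_2\big\}
\]
is $1$-Lipschitz and satisfies $f-A\le\tilde f\le f$. Put $\mu(q)=\E\tilde f(z)$ and $F=(\tilde f(z)-\mu(q))/g$. Then $F$ is a centered $1$-Lipschitz function of $n$ independent standard exponential variables, and $|f-\mu(q)|\le g(|F|+1/16)$.

The product of standard exponential laws satisfies the Poincar\'e inequality $\mathrm{Var}(G)\le4\,\E\|\nabla G\|_2^2$ for locally Lipschitz $G$ \cite{BL97}. So $\E F^2\le4$, and the first claim follows from $(2+1/16)^2<4.4$.

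For the second claim we use a standard iteration. For $|\lambda|\le1/2$, the quantity $\psi(\lambda)=\E e^{\lambda F}$ is finite, since $|F|$ is at most a constant plus the sum of the $n$ variables. The Poincar\'e inequality with $G=e^{\lambda F/2}$ gives $\psi(\lambda)\le\psi(\lambda/2)^2/(1-\lambda^2)$. Since $\E F=0$, we have $\psi(\lambda/2^k)^{2^k}\to1$ as $k\to\infty$. Iterating, and using $-\log(1-t)\le4t/3$ on $[0,1/4]$,
\[
\log\psi(\pm\tfrac12)\le-\sum_{k\ge0}2^k\log\big(1-4^{-k-1}\big)\le\tfrac23\ .
\]
Therefore $\E\exp(|f-\mu(q)|/(2g))\le2e^{2/3}e^{1/32}<e^2$.
\end{proof}


\end{document}
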